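# How much repulsion does a chimera need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbitrarily little, and the chimera then never collapses.

We study two multiplexed rings of identical Kuramoto–Sakaguchi oscillators with phase lag $\alpha$ and interlayer strength $d$. A fraction $p$ of the nodes in the second ring is inhibitory. Jalan, Ghosh and Patra found numerically that $p=0.1$ produces a chimera in the attractive ring. We prove that every sufficiently small $p>0$ does so, for every placement of the inhibitory nodes and uniformly in the network size, provided that $d>(1-\sin\alpha)/(2\sin\alpha)$. The chimera develops from synchrony itself and lasts for all time, and the bound on $d$ is sharp. Under strong multiplexing we derive the frequency of each drifting oscillator and construct contiguous incoherent domains of extensive size. For the unweighted multiplex of large degree $k$, with a few evenly placed inhibitory nodes, we show that phase slips set in at $k(\pi/2-\alpha)^2=4$ and obtain their rate.

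> In 2002, Kuramoto and Battogtokh discovered that a ring of identical oscillators can split into a coherent and an incoherent part. In finite rings these chimeras turned out to be fragile: they need prepared initial conditions, and simulations show that they eventually collapse. Later simulations suggested that attaching a second ring with some inhibitory nodes favors them. A simulation, however, cannot tell a long transient from a permanent state. Here we show that inhibition in one layer does create permanent chimeras in the other, and we determine when it does so and which oscillators drift.

## I. Introduction

A chimera is a state in which some of a set of identical oscillators move together while the rest drift [2,3]. Its theory is best developed for infinitely many oscillators [4], where recent work covers repulsive kernels [5] and spatial inhomogeneity [6]. Finite rings are harder. With sinusoidal coupling their chimeras appear to be chaotic transients [7], although a second harmonic [8] or feedback control [9] prevents the collapse in simulations. Persistence has been proved for weak chimeras, meaning states with partial frequency synchronization, in small modular networks [10] and in weakly coupled populations with specially chosen coupling functions [11]. A chimera-like state in directed leader–follower networks is analyzed in Ref. [12].

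Multiplexing offers another way to sustain chimeras. Jalan, Ghosh and Patra [1] coupled an attractive ring of 100 oscillators to a partly or wholly repulsive one. They reported that a small amount of inhibition replaces synchrony in the attractive ring by a chimera, and asked how the positions of the inhibitory nodes affect the pattern. Subsequent numerical studies induced chimeras by weak multiplexing [13] and prescribed the incoherent region through interlayer delays [14]. An inhibitory layer with adjustable interlayer weight was used in Ref. [15] to induce explosive synchronization.

Repulsion has been treated analytically in globally coupled single layers. Examples are the conformist–contrarian model [16] and solitary states, in which one oscillator leaves a cluster [17,18]. To our knowledge, the effect reported in Ref. [1] has not been proved for any parameter values, and no threshold for it is known.

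Here we prove it for finite networks and infinite time. Theorem 1 reduces the required inhibition to an arbitrarily small fraction and gives the sharp interlayer threshold. Theorem 2 relates the positions of the inhibitory nodes to the frequency profile, and yields domains whose oscillators are also incoherent among themselves. Theorem 3 treats the unit interlayer weight of Ref. [1].

## II. Theoretical framework

Each layer is a ring of $N$ sites. We write $l\sim j$ if the distance between $l$ and $j$ is between $1$ and $R$, so the degree is $k=2R<N$. Throughout, $R\ge8$ and $R\ge rN$ for a fixed $r>0$. Let $I$ be the set of inhibitory sites and $E$ the set of the remaining, excitatory, sites. Put $\sigma_j=-1$ on $I$ and $\sigma_j=1$ on $E$. The real-valued phases of the two layers obey

$$
\begin{aligned}
\dot\theta_j&=\frac1k\sum_{l\sim j}\sin(\theta_l-\theta_j+\alpha)+d\sin(\phi_j-\theta_j+\alpha),\\
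\dot\phi_j&=\frac{\sigma_j}k\sum_{l\sim j}\sin(\phi_l-\phi_j+\alpha)+d\sin(\theta_j-\phi_j+\alpha),
\end{aligned}\tag{1}
$$

with $0<\alpha<\pi/2$ and $d>0$.

This is the model of Ref. [1] with an interlayer weight $kd$, as in Ref. [15]. The unweighted case is $d=1/k$. We have removed the common natural frequency and measured time in units of $1/(\lambda k)$, where $\lambda$ is the overall coupling strength. Since $\lambda$ only sets the unit of time, it cannot affect the long-time dynamics.

We write

$$
s=\sin\alpha,\qquad c=\cos\alpha,\qquad \beta=\frac\pi2-\alpha,\qquad p=\frac{|I|}N .
$$

The fraction of inhibitory neighbors of $j$ is $\rho_j\le p/(2r)$. Let $\operatorname{osc}x=\max x-\min x$, and let $\Delta(t)$ be the oscillation of the set $\{\theta_j,\phi_j:j\in E\}$. An initial state is *admissible* if $\Delta(0)\le\beta/2$. The phases on $I$ are unrestricted, and complete synchrony is an interior admissible state. Constants $C$, and those implicit in $O(\cdot)$, never depend on $N$, $I$ or $t$.

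Introduce $\psi_j=(\theta_j+\phi_j)/2$, $u_j=\theta_j-\phi_j$, $a_{jl}=\psi_l-\psi_j+\alpha$, and

$$
S_j=\frac1k\sum_{l\sim j}\sin a_{jl}\cos\frac{u_l-u_j}2,\qquad
K_j=\frac1k\sum_{l\sim j}\cos a_{jl}\sin\frac{u_l-u_j}2 .
$$

The two sums in Eq. (1), divided by $k$, are $S_j+K_j$ and $S_j-K_j$. Inhibition therefore exchanges $S_j$ and $K_j$:

$$
\dot\psi_j=ds\cos u_j+S_j,\qquad \dot u_j=2K_j-2dc\sin u_j\qquad(j\in E),\tag{2}
$$

$$
\dot\psi_j=ds\cos u_j+K_j,\qquad \dot u_j=2S_j-2dc\sin u_j\qquad(j\in I).\tag{3}
$$

The next two lemmas keep the excitatory sites coherent whatever the inhibitory ones do. The first is a version, uniform in $N$, of the classical contraction estimate for stochastic matrices [19].

**Lemma 1.** *Let $E$ omit at most $R/8$ sites, and suppose that*

$$
\dot x_j=\frac1k\sum_{l\in E,\,l\sim j}w_{jl}(t)(x_l-x_j)+f_j(t),\qquad j\in E,
$$

*with $0<w_-\le w_{jl}\le w_+$. There are $C,\kappa>0$, depending only on $r$ and $w_\pm$, such that*

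$$
\operatorname{osc}x(t)\le Ce^{-\kappa t}\operatorname{osc}x(0)+C\int_0^te^{-\kappa(t-t')}\operatorname{osc}f(t')\,dt'.
$$

*The inequality also holds with $C=1$ and $\kappa=0$.*

*Proof.* The propagator $P$ of the homogeneous equation is a stochastic matrix, so it does not increase oscillations. This gives the last claim.

Let $G$ be the adjacency matrix of $E$ divided by $k$. The generator plus $w_+$ times the identity dominates $w_-G$ entrywise. Hence $P(t+1,t)\ge e^{-w_+}\exp(w_-G)$ entrywise.

Cut the ring into at most $4/r$ arcs, each with between $R/4$ and $R/2$ sites. Consecutive arcs are completely joined, and each contains at least $R/8$ sites of $E$. By stepping from arc to arc, any $j,l\in E$ are joined by at least $(R/8)^{q-1}$ walks of some length $1\le q\le4/r$. Thus $(G^q)_{jl}\ge16^{1-q}/N$.

Every entry of $P(t+1,t)$ is therefore at least $\kappa'/|E|$, with $\kappa'=\kappa'(r,w_\pm)>0$. Such a matrix contracts oscillations by the factor $1-\kappa'$, and variation of constants finishes the proof. ∎

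**Lemma 2.** *Fix $\alpha$, $r$ and $d_0>0$. There are $p_0,C,\kappa>0$ such that, for $p\le p_0$ and $d\ge d_0$, every admissible trajectory satisfies*

$$
\Delta(t)\le C\big(e^{-\kappa t}\Delta(0)+p\big).\tag{4}
$$

*Proof.* We work on the time interval on which $\Delta\le3\beta/4$. There, each coupling term between excitatory sites increases with the phase difference, with slope in $[\sin(\beta/4),1]$. Comparing the largest and smallest phases gives $\Delta(t)\le\Delta(0)+2pt/r$.

Let $\|u\|=\max_E|u_j|$. At a site attaining this maximum, the excitatory terms of $K_j$ have the sign opposite to $u_j$. Equation (2) then gives, for the upper right derivative,

$$
\frac{d}{dt}\|u\|\le-dc\|u\|+\frac pr,\qquad\text{so}\qquad \|u(t)\|\le e^{-dct}\Delta(0)+\frac{p}{rdc}.\tag{5}
$$

The equation for $\psi_j-(1+d)st$ has the form of Lemma 1, with

$$
|f_j|\le2\rho_j+(1+d)\|u\|^2\le C\big(p+d\,e^{-2dct}\Delta(0)\big).
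$$

Take $\kappa\le d_0c$. Since $\Delta\le\operatorname{osc}_E\psi+\|u\|$, Eq. (4) follows on the interval considered.

Finally, choose $T$ with $Ce^{-\kappa T}\le1/2$, and then $p_0$ so that both $2p_0T/r$ and $Cp_0$ are less than $\beta/4$. The linear bound gives $\Delta<3\beta/4$ up to time $T$, and Eq. (4) gives it afterwards. The interval is therefore $[0,\infty)$. ∎

For $p=0$, Lemma 2 shows that every admissible trajectory synchronizes completely. The drift found below is thus caused by inhibition.

## III. Results

### A. Chimera from an arbitrarily small inhibitory fraction

**Theorem 1.** *Fix $\alpha$, $r$ and $d$, and put*

$$
d_c=\frac{1-\sin\alpha}{2\sin\alpha}.
$$

*If $d\ne d_c$, there are $p_0,\gamma,C>0$ such that the following holds for every $N$ and every $I$ with $0<p\le p_0$.*

*(i) If $d>d_c$, every admissible trajectory satisfies $\Delta(t)\le Cp$ for all large $t$, and*

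$$
\liminf_{t\to\infty}\frac{\theta_l(t)-\theta_j(t)}t\ge\gamma\qquad\text{for all }l\in E,\ j\in I .
$$

*(ii) If $d<d_c$, there is an admissible trajectory on which all phase differences stay bounded. If in addition $4d^2+4ds^2<c^2$, there is an open set of such trajectories.*

Above $d_c$, therefore, the drifting oscillators of the attractive layer are exactly the mirror images of the inhibitory nodes.

*Proof.* By Lemma 2, $\Delta=O(p)$ after a transient. Let $\Theta$ be the phase $\psi$ of one excitatory site, so that $\dot\Theta=(1+d)s+O(p)$. For $j\in I$ put $\chi=\Theta-\psi_j+\alpha$, $u=u_j$ and $v=\sin(u/2)$. Equation (3) becomes

$$
\begin{aligned}
\dot\chi&=s(1+2dv^2)+v\cos\chi+O(p),\\
\dot u&=2\cos(u/2)\,(\sin\chi-2dcv)+O(p).
\end{aligned}\tag{6}
$$

The error bounds hold regardless of the motion of the other inhibitory sites.

(i) Define

$$
A=s(1+2dv^2),\qquad B=2dcv^2,\qquad Q(v,\mu)=A+\mu B-|v|\sqrt{1+\mu^2}.
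$$

We first find a continuous even function $\mu(v)$, vanishing near $v=\pm1$, such that $Q(v,\mu(v))>0$ on $[-1,1]$. The hypothesis $d>d_c$ reads $2ds>1-s$.

If $s\ge1/2$, take $\mu=0$. Then $Q(0,0)=s$, and for $v\ne0$,

$$
Q(v,0)>s+(1-s)v^2-|v|=(1-|v|)\big(s-(1-s)|v|\big)\ge0 .
$$

If $s<1/2$, begin with $\mu=B/A$, for which

$$
Q=\frac{\sqrt{A^2+B^2}}A\left(\sqrt{A^2+B^2}-|v|\right).
$$

This is positive, because $A>0$ and

$$
A^2+B^2=s^2+4ds^2v^2+4d^2v^4\ge4ds(1+s)v^2\ge2(1-s^2)v^2\ge\tfrac32v^2 .
$$

Near $v=\pm1$ we also have $Q(v,0)>0$, since $s(1+2d)>1$. As $Q$ is concave in $\mu$, we may cut $\mu$ off to zero there.

In both cases let $3\gamma=\min_vQ(v,\mu(v))$. Define $W_0$ by $W_0'(u)=-\tfrac12\mu(v)\tan(u/2)$. This derivative is continuous, odd and $2\pi$-periodic, so $W_0$ is bounded. Along Eq. (6),

$$
\frac d{dt}(\chi+W_0)=A+\mu B+v(\cos\chi-\mu\sin\chi)+O(p)\ge3\gamma-O(p).
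$$

It remains to pass from $\psi_j$ to $\theta_j=\psi_j+u/2$, although $u$ may be unbounded. Choose $e_0\in(0,1/2)$ with $2e_0(1+2dc)\le\gamma$, and set

$$
W_1'(u)=-\min\left\{\frac{e_0}{|\cos(u/2)|},\,M\right\}.
$$

Because $1/|\cos(u/2)|$ is not integrable, $M$ can be chosen so that $\int_0^{2\pi}W_1'\,du=-\pi$. Then $W_1+u/2$ is bounded and $|dW_1/dt|\le\gamma+O(p)$.

For small $p$, the function $\chi+W_0+W_1$ therefore grows at rate at least $\gamma$. It differs from $\Theta-\theta_j$ by a bounded amount, which proves (i).

(ii) Start with all excitatory phases equal to zero, so that Eq. (6) holds from $t=0$. Without its error terms, Eq. (6) has equilibria at $u=\pi$, $\cos\chi_*=-s(1+2d)$. The Jacobian there is diagonal, with entries $-\sin\chi_*$ and $2dc-\sin\chi_*$.

Choose $\sin\chi_*<0$, so that both entries are positive. For small $p$, the flow (6) points strictly outward on the boundary of a fixed small square around this equilibrium. The product of these squares over $j\in I$ is a cube. If every trajectory starting in the cube left it, the first exit point would define a continuous retraction of the cube onto its boundary, which is impossible. This is Ważewski's argument [20]. Some trajectory therefore stays in the cube forever, and its phase differences are bounded.

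If $4d^2+4ds^2<c^2$, the other equilibrium has $\sin\chi_*>2dc$, so both entries are negative. The cube around it traps every trajectory that starts inside with $\Delta(0)<p$. ∎

At $\alpha=1.45$, the value used in Ref. [1], the two bounds on $d$ in (ii) both equal $3.67\times10^{-3}$ to three digits.

The states in (i) are weak chimeras in the frequency sense of Ref. [10]. They also meet the criterion of Ref. [1], which uses the measure $g_0$ of Ref. [21]. This is the fraction of sites at which $\theta_{j+1}-2\theta_j+\theta_{j-1}$ lies within a fixed small $\delta$ of $2\pi\mathbb Z$.

For small $p$, any three consecutive excitatory sites eventually pass this test, so $g_0\ge1-3p$. Now take an excitatory site with exactly one inhibitory nearest neighbor. Its second difference winds at mean rate at least $\gamma$ and with speed at most $4(1+d)$, so it fails the test for a fixed positive fraction of the time. Under independent random placement with probability $p$, the density of such sites tends to $2p(1-p)^2$ as $N\to\infty$. The long-time averages of $g_0$ then lie between $1-3p$ and $1-\gamma'p$, for some $\gamma'>0$.

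### B. Controlling the incoherent domains by placing the inhibitory nodes

Theorem 1 leaves open the possibility that the drifting oscillators form a second synchronized cluster. Under strong multiplexing we can compute their frequencies and exclude this by a suitable placement.

**Theorem 2.** *Fix $\alpha$ and $r$. There are $p_0,d_1,C>0$ such that the following holds for $0<p\le p_0$ and $d\ge d_1$. Put $\eta=p+1/d$, and consider an admissible trajectory with $|\theta_j(0)-\phi_j(0)|\le\pi/2$ on $I$. After a transient, $\Delta\le Cp$, the excitatory sites rotate at frequency $(1+d)s+O(p)$, and for all $j\in I$ and $t_2>t_1$,*

$$
\left|\theta_j(t_2)-\theta_j(t_1)-\Big(\nu_0+\frac{\sin\alpha}{2d\cos^2\alpha}\,\rho_j\Big)(t_2-t_1)\right|\le\frac Cd\big[1+p\eta\,(t_2-t_1)\big].\tag{7}
$$

*Here $\nu_0=ds-s/(4c^2d)+O(d^{-2})$ depends only on $\alpha$ and $d$.*

The frequency is thus an affine function of the local density of inhibition. On the scale $p/d$ of this term, the error is of relative order $\eta$.

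*Proof.* Put $\epsilon=1/d$. Constants now depend only on $\alpha$ and $r$, and all estimates hold after a transient.

*Step 1: sizes.* Since $|S_j|\le1$, Eq. (3) gives $u_j=O(\epsilon)$ on $I$. Lemma 2 gives $\Delta=O(p)$, and Eq. (5) gives $u_l=O(p\epsilon)$ on $E$. The term $p/r$ in Eq. (5) can now be replaced by $O(p\epsilon)$, so that $u_l=O(p\epsilon^2)$ on $E$. Subtract $dst$ from all phases. Then

$$
\dot\psi_l=\frac1k\sum_{n\sim l}\sin a_{ln}+O(p\epsilon^2)\quad(l\in E),\qquad \dot\psi_j=O(\epsilon)\quad(j\in I).
$$

Fix $j\in I$, and let $\Theta$ be the mean of $\psi_l$ over the excitatory neighbors of $j$. Put $\xi_l=\psi_l-\Theta=O(p)$ for $l\in E$, and $\chi=\Theta-\psi_j+\alpha$. We have $\dot\Theta=s+O(p)$ and $\dot\chi=s+O(\eta)$.

Call a quantity *slow* if it is $O(p)$ and its derivative is $O(p\epsilon)$. Both $\rho_l$ and

$$
z_l=\frac1k\sum_{n\in I,\,n\sim l}e^{i(\psi_n-\psi_j)}
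$$

are slow. With $(\mathcal L\xi)_l=k^{-1}\sum_{n\in E,\,n\sim l}(\xi_n-\xi_l)$, Taylor expansion gives

$$
\dot\psi_l-s=c(\mathcal L\xi)_l-s\rho_l+\operatorname{Im}\big(z_le^{i(2\alpha-\chi)}\big)+O(p\eta),\qquad l\in E.\tag{8}
$$

*Step 2: averages.* Write $f\simeq g$ if $\int_{t_1}^{t_2}(f-g)\,dt=O\big(p+p\eta(t_2-t_1)\big)$ for all $t_1<t_2$. For slow $q$ and $n=1,2,3$, the derivative of $qe^{in\chi}$ is $ins\,qe^{in\chi}+O(p\eta)$. Hence

$$
qe^{in\chi}\simeq0.\tag{9}
$$

We also need

$$
(\dot\Theta-s)e^{2i\chi}\simeq0.\tag{10}
$$

Let $X$ and $Y_l$ be the integrals over $[t_1,t_2]$ of $(\dot\Theta-s)e^{2i\chi}$ and $\xi_le^{2i\chi}$. Integrate the derivative of $\xi_le^{2i\chi}$, using Eqs. (8) and (9). Since $\mathcal L$ annihilates constants, we obtain

$$
(c\mathcal L+2is)\Big(Y-\frac X{2is}\Big)=O\big(p+p\eta(t_2-t_1)\big).
$$

Evaluating at a component of largest modulus shows that

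$$
\|(c\mathcal L+2is)y\|_\infty\ge\big(\sqrt{c^2+4s^2}-c\big)\|y\|_\infty
$$

for every vector $y$. So each $Y_l-X/(2is)$ obeys the same bound. The $Y_l$ sum to zero over the excitatory neighbors of $j$, and Eq. (10) follows.

*Step 3: the reference cycle.* Consider Eq. (6) without error terms. On the strip $|u|\le2\epsilon/c$ we have $\dot\chi=s+O(\epsilon)>0$, and the flow enters the strip along its boundary. The return map has a fixed point, which gives a $2\pi$-periodic invariant graph $u_*(\chi)$.

Along this graph, $w=u_*-(\epsilon/c)\sin\chi$ satisfies $\dot w=-2dcw+O(\epsilon)$. Periodicity then gives

$$
u_*=\frac\epsilon c\sin\chi+O(\epsilon^2),\qquad u_*'=O(\epsilon),
$$

the second estimate following by substitution into Eq. (6). On the graph $\dot\chi=s-V(\chi)$, where

$$
V=-ds(1-\cos u_*)-\cos\chi\sin\frac{u_*}2=-\epsilon\left(\frac{s\sin^2\chi}{2c^2}+\frac{\sin2\chi}{4c}\right)+O(\epsilon^2).
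$$

Choose the constant $\nu$ so that $\Xi'=(\nu-V)/(s-V)$ has mean zero. Then $\nu=-\epsilon s/(4c^2)+O(\epsilon^2)$, and $\Xi$ is periodic and can be taken $O(\epsilon)$. Moreover, $\Xi'$ equals $\epsilon$ times a linear combination of $\cos2\chi$ and $\sin2\chi$, up to $O(\epsilon^2)$.

*Step 4: deviation from the cycle.* The choice of $\Theta$ gives

$$
\frac1k\sum_{l\sim j}e^{ia_{jl}}=e^{i\chi}+\zeta+O(p^2),\qquad \zeta=-\rho_je^{i\chi}+z_je^{i\alpha},
$$

with $\zeta,\dot\zeta=O(p)$. Equation (3) becomes

$$
\begin{aligned}
\dot u_j&=2\sin\chi\cos\frac{u_j}2-2dc\sin u_j+2\operatorname{Im}\zeta+O(p\eta),\\
\dot\psi_j&=-ds(1-\cos u_j)-(\cos\chi+\operatorname{Re}\zeta)\sin\frac{u_j}2+\frac1{2k}\sum_{l\in I,\,l\sim j}u_l\cos a_{jl}+O(\epsilon p\eta).
\end{aligned}\tag{11}
$$

Put $\tilde u=u_j-u_*(\chi)$. The second line gives $\dot\psi_j-V=O(|\tilde u|+p\epsilon)$, and so $\dot\chi=s-V+O(|\tilde u|+p)$. The first line then gives

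$$
\dot{\tilde u}=-2dc\,\tilde u+2\operatorname{Im}\zeta+O(\epsilon|\tilde u|+p\eta).
$$

Hence $\tilde u=O(p\epsilon)$. Subtracting $(\epsilon/c)\operatorname{Im}\zeta$ and using $\dot\zeta=O(p)$ improves this to

$$
\tilde u=\frac\epsilon c\operatorname{Im}\zeta+O(\epsilon p\eta).
$$

The same argument applies at every $l\in I$, whose reference phase differs from $\Theta$ by $O(p)$. Thus $u_l=(\epsilon/c)\sin(\chi+\psi_j-\psi_l)+O(\epsilon\eta)$. Substitution in Eq. (11) yields

$$
\frac{\dot\psi_j-V}\epsilon=-\frac s{c^2}\sin\chi\operatorname{Im}\zeta-\frac1{2c}\operatorname{Im}(\zeta e^{i\chi})+\operatorname{Im}(qe^{i\chi})+O(p\eta),
$$

where $q=(2ck)^{-1}\sum_{l\in I,\,l\sim j}e^{i(\psi_j-\psi_l)}\cos a_{jl}$ is slow. By Eq. (9), only the constant part of the first term survives averaging:

$$
\frac{\dot\psi_j-V}\epsilon\simeq\frac{s\rho_j}{2c^2}.\tag{12}
$$

*Step 5: conclusion.* Since $V+\Xi'(s-V)=\nu$,

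$$
\frac d{dt}\big(\psi_j+\Xi(\chi)\big)=\nu+(1-\Xi')(\dot\psi_j-V)+\Xi'(\dot\Theta-s).
$$

Here $\Xi'(\dot\psi_j-V)=O(p\epsilon^2)$, and Eq. (10) gives $\epsilon^{-1}\Xi'(\dot\Theta-s)\simeq0$. Integrate, using Eq. (12) and $\theta_j=\psi_j+\Xi+O(\epsilon)$. Restoring the subtracted rotation gives Eq. (7) with $\nu_0=ds+\nu$. ∎

Theorem 2 controls the mutual coherence of the drifting oscillators. Let $j,l\in I$ with $\rho_j\ne\rho_l$, and divide time into intervals of length $4\pi c^2d/(s|\rho_j-\rho_l|)$. On each interval, $\theta_j-\theta_l$ differs from one uniform turn by $O(1/d+p\eta/|\rho_j-\rho_l|)$. The second term dominates because $|\rho_j-\rho_l|=O(p)$. Therefore

$$
\limsup_{T\to\infty}\left|\frac1T\int_0^Te^{i(\theta_j-\theta_l)}dt\right|\le\frac{Cp\eta}{|\rho_j-\rho_l|}.\tag{13}
$$

**Corollary.** *In Theorem 2, take $I=\{1,\dots,n\}\cup\{R+1,\dots,R+n\}$ with $n=pN/2\le N-2R$. In each block, the order parameter $Z=n^{-1}\sum_je^{i\theta_j}$ of the attractive layer satisfies*

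$$
\limsup_{T\to\infty}\frac1T\int_0^T|Z|^2dt\le\frac1n+C\eta\log\frac1\eta .
$$

*Each block contains at least $C^{-1}\min(n,1/\eta)$ oscillators whose phases separate pairwise linearly in time. The rest of the layer has order parameter $1-O(p^2)$.*

*Proof.* Counting neighbors gives $k\rho_j=n-1+j$ and $k\rho_{R+j}=2n-j$ for $1\le j\le n$. Within a block, $|\rho_j-\rho_l|=|j-l|/k$, and $pk\le2n$. The right side of Eq. (13) is therefore at most $C\eta n/|j-l|$. Summing $\min\{1,C\eta n/|j-l|\}$ over pairs gives the first claim. By Eq. (7), two sites more than $C\eta n$ apart separate linearly, which gives the second. The third follows from $\Delta=O(p)$. ∎

For fixed small $p$ and fixed large $d$, all sufficiently large rings with, say, $R/N\approx0.32$ thus have a permanent two-headed chimera. Each head is contiguous, contains a fixed fraction of the ring, and carries a linear frequency ramp up to relative error $O(\eta)$.

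### C. Multiplexing with unit interlayer weight

In Ref. [1] the interlayer strength $d=1/k$ decreases with the network size, so this case needs a separate argument. We first note a restriction that holds for any amount of inhibition.

**Proposition.** *There are $c_0,C>0$, depending only on $r$, with the following property. If $d\le c_0\beta^2$ and $\operatorname{osc}\theta(0)\le\beta/2$ on the whole ring, then eventually $\operatorname{osc}\theta\le Cd/\beta$. This holds for every $I$, including $p=1$.*

*Proof.* For $|x|\le3\beta/4$ we can write

$$
\sin(x+\alpha)=\cos(x-\beta)=\cos\beta+wx,\qquad \beta/5\le w\le2\beta.\tag{14}
$$

Apply Lemma 1 to the whole first layer, in the time $\beta t$, with $\operatorname{osc}f\le2d/\beta$. As at the end of the proof of Lemma 2, its two bounds keep $\operatorname{osc}\theta<3\beta/4$ when $c_0$ is small. The first bound then gives the claim. ∎

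With unit weights, inhibition can therefore destroy synchrony only if $k\beta^2$ is bounded. We now locate the transition in that regime.

Call $I$ *$m$-balanced* if every arc of $2R+1$ sites contains exactly $m$ inhibitory sites. For example, one may take every $\ell$-th site when $\ell$ divides $N$ and $2R+1=m\ell$. On the complete graph every set is balanced, including a single node.

**Theorem 3.** *Fix $r$, $b>0$ and $m\ge1$. Let $d=1/k$ and $\alpha=\pi/2-b/\sqrt k$, and let $I$ be $m$-balanced. For large $k$, on every admissible trajectory, the excitatory phases within each layer eventually have oscillation $O(1/k)$. For $j\in I$ and $l\in E$:*

*(i) if $b>2$, then $\theta_l-\theta_j$ is bounded;*

*(ii) if $b<2$, the lower and upper limits of $(\theta_l-\theta_j)/t$ as $t\to\infty$ both equal*

$$
\frac1{\sqrt k}\left[\frac1{2\pi}\int_0^{2\pi}\sqrt{\max(4\cos U-b^2,\,0)}\;dU+o(1)\right]\qquad(k\to\infty).
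$$

*Proof.* Put $h=k^{-1/2}$, so that $\beta=bh$. The number $|I|\le m/(2r)$ is bounded. Let $\Theta$ and $\Phi$ be the two phases at one excitatory site, and let $U=\Theta-\Phi$. For $j\in I$ define

$$
x_j=\Theta-\theta_j-\beta,\qquad y_j=\Phi+\pi-\phi_j-\beta .
$$

Write $g(x)=1-\cos x$ and $\Gamma=\sum_{j\in I}[g(x_j)+g(y_j)]$. We work, for now, on the time interval on which $\operatorname{osc}_E\theta$ and $\operatorname{osc}_E\phi$ are at most $3\beta/4$.

*Step 1: slips are brief.* We have $\dot\Theta=1+O(h^2)$ and $\dot\theta_j=\cos x_j+O(h|\sin x_j|+h^2)$ for $j\in I$. Since $|\sin x|\le\sqrt{2g(x)}$,

$$
\tfrac12g(x_j)-Ch^2\le\dot x_j\le2g(x_j)+Ch^2 ,
$$

and the same holds for $y_j$. By the upper bound, a full forward turn takes time at least $1/(Ch)$. So $x_j$ and $y_j$ increase by at most $O(1)$ in time $1/h$. Integrating the lower bound gives

$$
\int_J\Gamma\,dt\le C\qquad\text{for every interval }J\text{ of length at most }1/h.\tag{15}
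$$

*Step 2: the excitatory sites stay coherent.* Each $l\in E$ has exactly $m$ inhibitory neighbors. Using Eq. (14),

$$
\dot\theta_l=(1-mh^2)\cos\beta+mh^2+h^2\cos U+\frac1k\sum_{n\in E,\,n\sim l}w_{ln}(\theta_n-\theta_l)+O(h^2\Gamma+h^3).
$$

The equation for $\phi_l$ has the same form, with the term $+mh^2$ replaced by $-mh^2$. By Eq. (15), the error integrates to $O(h^2)$ over time $1/h$.

Apply Lemma 1 in the time $\tau=ht$. In each layer the oscillation is bounded by both $\beta/2+Ch^2(1+\tau)$ and $C\beta e^{-\kappa\tau}+Ch^2$. For small $h$ it therefore never reaches $3\beta/4$, and it is $O(h^2)$ after a transient. From then on,

$$
\dot\Theta=\cos\beta+h^2\cos U+O(h^2\Gamma+h^3),\qquad \dot U=2mh^2+O(h^2\Gamma+h^3).\tag{16}
$$

*Step 3: the mirror nodes.* For $j\in I$, the intralayer sum in $\dot\theta_j$ is $\cos x_j+O(h^2\sqrt\Gamma+h^4)$. The interlayer term is

$$
-h^2\cos(U+y_j-x_j+\beta)=-h^2\cos U+O(h^2\sqrt\Gamma+h^3).
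$$

Consequently,

$$
\dot x_j=g(x_j)+h^2\mu+O(h^2\sqrt\Gamma+h^3),\qquad \mu=2\cos U-\frac{b^2}2 .
$$

By Eq. (15) and the Cauchy–Schwarz inequality, the absolute error integrates to $O(h^{3/2})$ over time $1/h$.

We now use the standard reduction to a slowly forced theta neuron [22]. Define the continuous angle $\vartheta$ by $\tan(x_j/2)=h\tan(\vartheta/2)$. Then $\vartheta-x_j$ is bounded, and

$$
\frac{d\vartheta}{dx_j}=\frac{\cos^2(\vartheta/2)+h^2\sin^2(\vartheta/2)}h\le\frac1h .
$$

It follows that

$$
\frac{d\vartheta}{d\tau}=2\sin^2\frac\vartheta2+\mu\cos^2\frac\vartheta2+f(\tau),\qquad \int_\tau^{\tau+1}|f|\,d\tau'=O(h^{1/2}).\tag{17}
$$

If $b>2$, then $\mu\le2-b^2/2<0$. On a fixed interval $[-\vartheta_0,\vartheta_0]$ modulo $2\pi$, the right side of Eq. (17) is at most $-\kappa_1+f$, with $\kappa_1>0$. A forward crossing lasting time $T$ would require $2\vartheta_0\le-\kappa_1T+Ch^{1/2}(T+1)$, which is impossible for small $h$. Backward crossings of $x_j=\pi$ are excluded by Step 1. This proves (i).

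For constant $\mu$ and $f=0$, Eq. (17) has rotation rate $\sqrt{\max(2\mu,0)}$. Its advance in time $T$ differs from $T$ times this rate by at most $2\pi$.

Divide $\tau$ into windows of fixed length $T$. By Eqs. (15) and (16), $U$ varies by $O(hT)$ within a window and advances by $2mhT(1+O(h))$ across it. By Gronwall's inequality, freezing $\mu$ and dropping $f$ changes the advance of $\vartheta$ by $O(e^{CT}h^{1/2})$. Averaging over the windows gives Riemann sums for the integral in (ii), with error $O(1/T)+o(1)$. Letting $h\to0$ and then $T\to\infty$ proves (ii). ∎

The threshold $k\beta^2=4$ agrees with Theorem 1, since $d_c\sim\beta^2/4$ as $\beta\to0$. The parameters $k=64$ and $\alpha=1.45$ of Ref. [1] give $k\beta^2\approx0.93$, on the drifting side.

## IV. Conclusion

We have proved that an arbitrarily small fraction of inhibitory nodes in one layer creates a permanent chimera in the other layer of a finite multiplex ring. It does so from all states near synchrony exactly above the interlayer strength $d_c=(1-\sin\alpha)/(2\sin\alpha)$, leaving aside the borderline value. The positions of the inhibitory nodes determine which oscillators drift. Under strong multiplexing they also determine the frequency profile, which allows extensive incoherent domains to be designed. With unit interlayer weight and balanced placement, the transition occurs at $k(\pi/2-\alpha)^2=4$.

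The results have limits. As in the partially inhibitory networks of Ref. [1], the oscillators of the attractive layer are identical and symmetrically coupled, but the second layer breaks the ring symmetry. The constants $p_0$ and $d_1$ are not evaluated, and Theorem 3 is asymptotic, so we do not certify the particular 100-node simulations of Ref. [1]. Theorem 3 involves a bounded number of drifting nodes, so its states are closer to solitary states than to the extensive chimeras of Theorems 1 and 2. For a wholly repulsive layer we have only the necessary condition given by the Proposition. Whether such a layer sustains a permanent drifting chimera remains open.
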